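# The exact limit of second-order methods in phase retrieval and multi-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Alghamdi and Lu found the best correlation attainable in phase retrieval by the top eigenvector of one covariance matrix with bounded weights. We prove that their curve bounds every estimator, of any computational cost, that uses the labels and the second-moment matrices of $o(n/\log n)$ groups of samples. We also prove that their preprocessing function attains the curve without their technical condition. Both results are cases of a theorem for multi-index models, where the optimal overlap matrix at every sampling ratio is determined by a matrix Riccati equation.

## 1. Model and previous results

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $\nu=\dim_{\mathbb R}\mathbb F$, and fix $p\ge1$. The signal $W\in\mathbb F^{p\times n}$ is uniformly distributed subject to $WW^*=I$. The sensing vectors $a_1,\dots,a_m\in\mathbb F^n$ are independent standard Gaussians, and $m/n\to\alpha\in(0,\infty)$. The labels $y_i$ are drawn independently from a fixed channel $P(\cdot\mid s_i)$, where $s_i=Wa_i$. Put

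$$R=R(y)=\mathbb E[ss^*\mid y],\qquad G=R-I,\qquad T_\star=I-R^{-1}.$$

Then $\mathbb EG=0$ and $\mathbb E\|G\|^2<\infty$. **Our only assumption on the channel is that $R\succ0$ almost surely.** This is automatic when $p=1$.

We write $\|\cdot\|$ for the operator norm and $\langle X,Y\rangle=\operatorname{tr}X^*Y$. "W.h.p." means with probability tending to one. The row space of $X$ is the range of $X^*$.

A preprocessing function $T$, with Hermitian $q\times q$ values, defines a self-adjoint operator on $\mathbb F^{q\times n}$:

$$\mathcal D_TX=\frac1n\sum_iT(y_i)Xa_ia_i^* .$$

**Single-index models.** Lu and Li [1] and Mondelli and Montanari [2] computed the limiting correlation of the top eigenvector, and [2] found the optimal threshold. Luo, Alghamdi and Lu [3] optimized the squared correlation over bounded scalar $T$. Above the threshold, the supremum is

$$\rho_{\rm opt}=\frac1{1+\beta},\qquad\text{where}\quad \alpha\,\mathbb E\frac{(R-1)^2}{1+R/\beta}=1.\tag{1}$$

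They showed that $T_\star$ attains it if $\inf R>0$. Otherwise, as in noiseless phase retrieval, they only approach it.

Maillard, Krzakala, Lu and Zdeborová [4, Conjecture 2] conjectured that $T_\star$ is optimal among *all* spectral methods, for all rotationally invariant designs. Rigorous results for such designs [5, 6] concern a single matrix $\mathcal D_T$.

**Multi-index models.** Troiani et al. [7] identified the message-passing threshold $1/\|\mathcal A\|$, where $\mathcal A(M)=\mathbb E[GMG]$ acts on Hermitian matrices with the Frobenius norm. Scalar preprocessing was optimized for mixtures of single-index models in [8], and for the threshold of general models in [9]. Defilippis et al. [10] proposed $\mathcal D_{T_\star}$.

The strongest general result I know is due to Krzakala, Mergny and Piccolo [11]. Assuming $R\succeq cI$, they prove that a restriction of $T_\star$ gives nonzero overlap above $1/\|\mathcal A\|$, and that no bounded matrix-valued $T$ has a lower threshold.

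To my knowledge, the optimal overlap above the threshold was unknown for general multi-index models. Even for $p=1$, I know of no proof that (1) is optimal beyond eigenvectors of a single $\mathcal D_T$.

## 2. New results

**Definition.** A *second-order estimator* first partitions $\{1,\dots,m\}$ into at most $K_n=o(n/\log n)$ *slices* $I_k$, as a function of the labels and an independent random seed. It then outputs an orthogonal projection $\Pi$ on $\mathbb F^n$ of rank at most $k_n=o(n)$. The output may be any measurable function of the labels, the seed, and the exact matrices

$$\Sigma_k=\sum_{i\in I_k}a_ia_i^*.$$

Its *overlap* is the $p\times p$ matrix $W\Pi W^*$. When $p=1$ and $\Pi$ has rank one, this is the squared correlation used in [3].

For $\Gamma\succeq0$ define

$$\Phi(\Gamma)=\alpha\,\mathbb E\big[G(\Gamma^{-1}+R)^{-1}G\big].$$

For singular $\Gamma$, the middle factor means $\Gamma^{1/2}(I+\Gamma^{1/2}R\Gamma^{1/2})^{-1}\Gamma^{1/2}$. By Lemma 6, the equation $\Gamma=\Phi(\Gamma)$ has a largest solution $\Gamma_\star$. Set

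$$Q_\star=\Gamma_\star(I+\Gamma_\star)^{-1},\qquad \mathcal L=\operatorname{range}Q_\star,\qquad r=\dim\mathcal L .$$

For $p=1$, the substitution $\Gamma=1/\beta$ gives $Q_\star=\rho_{\rm opt}$.

**Theorem 1.** For every $\alpha>0$:

- (a) Every second-order estimator satisfies $W\Pi W^*\preceq Q_\star+o_P(1)I$.
- (b) An explicit second-order estimator of rank $r$ satisfies $W\Pi W^*\to Q_\star$ in probability.
- (c) $Q_\star\ne0$ if and only if $\alpha\|\mathcal A\|>1$.

Thus one estimator is optimal in all signal directions simultaneously. The subspace $\mathcal L$ is invariant under $R(y)$, and $T_\star$ can be used on it without truncation.

**Theorem 2.** Suppose $r\ge1$. Restrict $\mathcal D_{T_\star}$ to matrices with columns in $\mathcal L$. Let $\Pi_0$ project onto the sum of the row spaces of its top $rp$ eigenvectors. Then
$$W\Pi_0W^*\succeq Q_\star-o_P(1)I.$$
If $p=1$, the top eigenvalue tends to $1$ and the squared correlation of the top eigenvector tends to $\rho_{\rm opt}$, both in probability.

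This includes the unbounded function $T_\star(y)=1-1/y$ of noiseless phase retrieval. The next statement makes explicit how Theorem 1 covers spectral methods.

**Corollary 3.** Let $\mathcal M$ be either

- $\mathcal D_T$, with $\mathbb E\log^+\|T(y)\|<\infty$; or
- a fixed self-adjoint noncommutative polynomial in operators $\mathcal D_{T_1},\dots,\mathcal D_{T_l}$ with bounded $T_j$.

Let $X$ be a unit eigenvector for its $j_n$-th eigenvalue $\lambda$. Suppose only $o_P(n)$ eigenvalues lie within $1/\log n$ of $\lambda$, as holds for any outlier. Then
$$WX^*XW^*\preceq\|X\|^2Q_\star+o_P(1)I.$$
The same holds if $X$ is obtained by stacking finitely many such eigenvectors.

**Scope.** For $p=1$, these results prove a precise form of the conjecture of [4] for i.i.d. Gaussian designs. Other designs are not treated, and the class of estimators does not include first moments such as $\sum y_ia_i$. Some bound on the number of slices is necessary. With $m\ge 2n-1$ singleton slices, real noiseless phase retrieval determines $W$ up to sign, whereas $Q_\star<1$.

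### The two main propositions

Let $\mathcal H$ be the σ-field generated by the $(s_i,y_i)$ and by auxiliary variables independent of the model. Call $\mathcal H$-measurable matrices $R_1,\dots,R_m\succ0$ *admissible* if

$$\frac1m\sum_i\min\{1,\|R_i-R(y_i)\|\}\to0\quad\text{in probability}.$$

For such matrices put

$$G_i=R_i-I,\quad T_i=I-R_i^{-1},\quad \mathcal DX=\frac1n\sum_iT_iXa_ia_i^*,\quad P_\delta=\mathbf 1_{[1-\delta,1+\delta]}(\mathcal D),$$

and $\widehat W_\delta=P_\delta W$.

**Proposition 4.** For every second-order estimator there are admissible $R_i$ such that $\|(W-\widehat W_\delta)\Pi\|_F\to0$ in probability, for every $\delta\in(0,1)$.

**Proposition 5.** For admissible $R_i$, any $\eta>0$, and all sufficiently small $\delta$, w.h.p.
$$\|\widehat W_\delta W^*-Q_\star\|\le\eta,\qquad\|\widehat W_\delta\widehat W_\delta^*-Q_\star\|\le\eta .$$

Proposition 4 is the main new step. It says that second-order information reveals only the component of $W$ at the eigenvalue $1$. The special role of this eigenvalue was observed heuristically in [4] for $p=1$.

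For $p>1$, the largest eigenvalue can exceed $1$. For example, let $y=\pm1$ be uniform and $R=\operatorname{diag}(1+g_1y,1+g_2y)$, with $0<g_1<g_2$ small. The Rayleigh quotient of $\mathcal D_{T_\star}$ at $e_1e_2^*W$ tends to $\alpha g_1(g_2-g_1)/(1-g_1^2)$, which exceeds $1$ for large $\alpha$.

## 3. The Riccati equation

**Lemma 6.**

1. For $H\succeq0$, the equation $\Gamma=H+\Phi(\Gamma)$ has a solution $\Gamma_H$ that dominates every $\Gamma\succeq0$ with $\Gamma\preceq H+\Phi(\Gamma)$. The map $H\mapsto\Gamma_H$ is monotone and continuous along decreasing sequences.
2. If $H\succ0$, the solution is unique.
3. $\mathcal L$ is almost surely invariant under $G$. No nonzero $u\in\mathcal L$ has $Gu=0$ almost surely. On $\mathcal L$, we have $\Phi(\Gamma_\star/2)\succ\Gamma_\star/2$.

*Proof.* The map $\Phi$ is continuous and monotone. It satisfies $\Phi(\Gamma)\preceq\alpha\mathcal A(\Gamma)$, and $\Phi(t\Gamma)\preceq t\Phi(\Gamma)$ for $t\ge1$. Since $R\succ0$, dominated convergence gives $\Phi(tI)/t\to0$ as $t\to\infty$.

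(1) Choose $t_0$ with $\|H\|+\|\Phi(tI)\|<t$ for all $t\ge t_0$. Every subsolution has norm below $t_0$. The iterates of $H+\Phi$ starting from $t_0I$ therefore decrease to a solution that dominates all subsolutions. Monotonicity in $H$ follows. If $H_j\downarrow H$, then $\lim\Gamma_{H_j}$ is a solution for $H$ that dominates $\Gamma_H$, so it equals $\Gamma_H$.

(2) Any solution $\Gamma$ is positive definite. Let $t\ge1$ be minimal with $\Gamma_H\preceq t\Gamma$. Then $\Gamma_H\preceq H+t\Phi(\Gamma)=t\Gamma-(t-1)H$. This forces $t=1$.

(3) If $u\in\ker\Gamma_\star$, then $u^*\Phi(\Gamma_\star)u=0$, so $Gu\in\ker\Gamma_\star$ almost surely. This proves invariance. If $Gu=0$ almost surely, then $\Gamma_\star u=\Phi(\Gamma_\star)u=0$. Finally, on $\mathcal L$,
$$\Phi(\Gamma_\star/2)-\Gamma_\star/2=\alpha\,\mathbb E\Big[G\big\{(2\Gamma_\star^{-1}+R)^{-1}-(2\Gamma_\star^{-1}+2R)^{-1}\big\}G\Big]\succ0.\qquad\square$$

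Write $V_H=(I+\Gamma_H)^{-1}$ and $Q_H=I-V_H$. Then $Q_H$ is monotone in $H$, and $Q_{\varepsilon I}\downarrow Q_\star$ as $\varepsilon\downarrow0$.

For $V\succ0$ and $T\prec V^{-1}$, define

$$\Theta_V(T)=T(I-VT)^{-1}=V^{-1}(V^{-1}-T)^{-1}V^{-1}-V^{-1}.$$

The last expression shows that $\Theta$ is bounded and jointly Lipschitz on $\{cI\preceq V\preceq\theta I,\ T\preceq tI\}$ whenever $c>0$ and $\theta t<1$. No lower bound on $T$ is needed.

Let $\Gamma\succ0$, $V=(I+\Gamma)^{-1}$, $Q=I-V$ and $\Theta=\Theta_V(T_\star)$. Then $\Theta=G(I+QG)^{-1}$, so $\Theta+\Theta QG=G$. Since $Q^{-1}+G=\Gamma^{-1}+R$, we obtain

$$\alpha\,\mathbb E[\Theta QG]=\Phi(\Gamma),\qquad \alpha\,\mathbb E\Theta=-\Phi(\Gamma).\tag{2}$$

## 4. Proof of Proposition 4

We compare the model with one in which $s_i$ is Gaussian with covariance $R_i$. In that model, the log-likelihood of the signal is the quadratic form of $\mathcal D$. A small translation of the signal then gives the required bound.

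### Step 1: choice of the $R_i$

Choose finitely valued functions $R^{(n)}(y)$ with $\mathbb E\|R^{(n)}-R\|\to0$, and split each slice according to the value of $R^{(n)}(y_i)$. If the number of values grows slowly enough, there are still at most $K=o(n/\log n)$ slices. Refinement only gives the estimator more information.

Let $A$ and $S$ have columns $a_i$ and $s_i$. Let $A_k,S_k$ be their blocks for slice $k$, and $m_k=|I_k|$. Call a slice *large* if $m_k\ge p$, and *small* otherwise.

Realize the signal as $W=\Omega^{-1/2}X_0$, where $X_0$ has independent Gaussian entries of variance $1/n$ and $\Omega=X_0X_0^*$. The matrix $\Omega$ is independent of the model. Let $\mathcal H$ be generated by $S$, the labels, the seed and $\Omega$. For $i$ in a large slice $k$, set

$$R_i=\frac{X_0\Sigma_kX_0^*}{m_k}=\frac{\Omega^{1/2}S_kS_k^*\Omega^{1/2}}{m_k}.$$

On small slices set $R_i=I$.

The $s_i$ are independent given the labels, so Cauchy–Schwarz gives

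$$\mathbb E\sum_k\Big\|\sum_{i\in I_k}(s_is_i^*-R(y_i))\Big\|_F\le\sqrt{Km\,\mathbb E|s|^4}=o(n).$$

Replacing each $R(y_i)$ by its slice average costs at most $2\sum_i\|R^{(n)}(y_i)-R(y_i)\|=o_P(n)$ in total. The small slices contain at most $pK=o(n)$ samples, and $\Omega\to I$. Hence $\sum_i\|R_i-R(y_i)\|=o_P(n)$, and the $R_i$ are admissible.

There are a constant $C$ and a deterministic sequence $\varepsilon_n\to0$ such that, w.h.p.,

$$\begin{gathered}\|\Omega-I\|+\Big\|\frac1n\sum_iG_i\Big\|+\frac1n\sum_{i\text{ in small slices}}|s_i|^2\le\varepsilon_n,\\ \frac1n\sum_i\|G_i\|_F^2\le C,\qquad n^{-C}I\preceq R_i\preceq nI\ \text{ for all } i.\end{gathered}\tag{3}$$

Except for the lower bound on $R_i$, these follow from the preceding estimate, Jensen's inequality and $\sum|s_i|^4\le Cn$ w.h.p. For the lower bound, a $p\times p$ Gaussian matrix has least singular value below $t$ with probability $O(t)$. Take a union bound over all sets of $p$ columns of $S$.

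### Step 2: comparison with independent Gaussians

Replace each large $A_k$ by $A_kU_k$, with independent Haar orthogonal or unitary $U_k$. This changes none of $\Sigma_k$, $\Pi$ and $\mathcal D$. The σ-field $\mathcal H$ is kept as defined above.

Let $Z$ be an independent copy of $X_0$, and put
$$X=\sqrt{1-\sigma^2}\,X_0+\sigma Z,\qquad\sigma=n^{-C_1}.$$
By (3), $\|\mathcal D\|$ is polynomially bounded w.h.p. Also $\langle X_0,\mathcal DX_0\rangle=n^{-1}\sum_i\operatorname{tr}G_i$. So for a large enough constant $C_1$,

$$\|X-W\|_F\to0,\qquad\langle X,\mathcal DX\rangle\to0\quad\text{in probability}.\tag{4}$$

Let $\mathbb Q$ be the law under which $X_0$, $Z$ and $A$ are independent Gaussian matrices with the variances above. Under $\mathbb Q$, the pairs $(X,A)$ and $(X_0,A)$ have the same law.

**Lemma 7.** There is an event $\mathrm{Reg}$ of probability $1-o(1)$ such that, w.h.p. over $\mathcal H$, for all Borel sets $\mathcal E$,

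$$\mathbb P\big(\mathrm{Reg},\,(X,A)\in\mathcal E\mid\mathcal H\big)\le e^{o(n)}\prod_i(\det R_i)^{-\nu/2}\;\mathbb Q\big((X,A)\in\mathcal E\big).$$

*Proof.* For a fixed partition, define

$$F(X_0,A)=\Big(X_0X_0^*,\ (X_0\Sigma_kX_0^*)_{k\text{ large}},\ (X_0A_k)_{k\text{ small}}\Big).$$

This takes values in a real Euclidean space of dimension $d=O(K)$. Its coordinates have degree at most two in $X_0$. Under $\mathbb Q$ it has a density $w$, built from Wishart and Gaussian densities.

*The conditional law.* Before the rotations, and given $\mathcal H$, the signal $W$ is uniform and $A=W^*S+(I-W^*W)A'$, with $A'$ an independent Gaussian matrix. After the rotations, each large block $S_kU_k$ is uniform among matrices with Gram matrix $S_kS_k^*$.

Thus the conditional law of $(X_0,A)$ depends only on the partition and on $\xi=F(X_0,A)$. Call it $\mu_\xi$. The same reasoning with a deterministic partition shows that $\mu_\xi$ is a version of the law of $(X_0,A)$ under $\mathbb Q$ given $F=\xi$.

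*Regularity.* Let $\mathrm{Reg}$ be the event that the $d$-th singular value of $D_{X_0}F$ is at least $n^{-C_2}$. This derivative is the map $Y\mapsto YN$, followed by $M\mapsto M+M^*$ on the quadratic blocks, where

$$N=\big[X_0^*,\ (\Sigma_kX_0^*)_{k\text{ large}},\ (A_k)_{k\text{ small}}\big].$$

Its $d$-th singular value is therefore at least $\sigma_{\min}(N)$.

In coordinates where $W=(I,0)$, the matrix $N$ is block upper triangular, with diagonal blocks $\Omega^{1/2}$ and $N'$. Given $\mathcal H$, the block $N'$ is a standard Gaussian $(n-p)\times o(n)$ matrix multiplied by a block diagonal matrix with blocks $(m_kR_i)^{1/2}$ or $I$. By (3), both diagonal blocks of $N$ have least singular value at least $n^{-C}$ w.h.p., and $\|N\|\le n^C$. So $\mathrm{Reg}$ holds w.h.p. if $C_2$ is large.

*A density bound.* Under $\mathbb Q$, given $(X,A)$, the real coordinates of $X_0$ are independent Gaussians of variance $\sigma^2/(\nu n)$. On $\mathrm{Reg}$, Cauchy–Binet shows that one of the at most $(2np)^d$ maximal minors of $D_{X_0}F$ has absolute value at least $n^{-Cd}$.

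Fix such a set of $d$ coordinates and freeze the others. By Bézout's theorem, each value of the resulting map $\mathbb R^d\to\mathbb R^d$ has at most $2^d$ nondegenerate preimages. Apply the area formula and sum over the minors. For every Borel $B\subset\mathbb R^d$, this gives

$$\mathbb Q(\mathrm{Reg},\,F\in B\mid X,A)\le n^{Cd}\operatorname{Leb}(B).$$

Disintegrate over $F$, using a countable generating algebra of sets $\mathcal E$. For almost every $\xi$, and all $\mathcal E$,

$$w(\xi)\,\mathbb Q\big(\mathrm{Reg},\,(X,A)\in\mathcal E\mid F=\xi\big)\le n^{Cd}\,\mathbb Q\big((X,A)\in\mathcal E\big).\tag{5}$$

There are finitely many partitions. For each fixed one, $F$ evaluated on the unrotated data has a density. So the realized $\xi$ almost surely avoids the exceptional set. Moreover $n^{Cd}=e^{o(n)}$.

*A lower bound on $w(\xi)$.* Let $\omega_{l,M}$ be the Wishart density with $l$ degrees of freedom and covariance $M$. For any $R_i\succ0$,

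$$\frac{\omega_{l,\Omega}(lR_i)}{\omega_{l,R_i}(lR_i)}=\Big(\frac{\det R_i}{\det\Omega}\Big)^{\nu l/2}\exp\Big(-\frac{\nu l}2\operatorname{tr}(\Omega^{-1}R_i-I)\Big).$$

Scaling and Stirling's formula give, for $p\le l\le m$ and $R_i\preceq nI$,
$$\omega_{l,R_i}(lR_i)=\omega_{l,I}(lI)(\det R_i)^{-1-\nu(p-1)/2}\ge n^{-C}.$$

By (3), the large slices therefore contribute a factor at least $e^{-o(n)}\prod_i(\det R_i)^{\nu/2}$ to $w(\xi)$. The small slices contribute at least $e^{-o(n)}$. The density of $\Omega$ at its realized value is at least $1/n$ w.h.p., because $\Omega$ lies in a fixed bounded set w.h.p. Substituting in (5) proves the lemma. $\square$

### Step 3: translation

Now freeze $\mathcal H$ on the event (3). Then $\mathcal D$, $P_\delta$ and $\Pi$ are functions of $A$ alone.

**Lemma 8.** For $\delta,\kappa\in(0,1)$ there are $\eta,c>0$ with the following property. For every measurable $u=u(A)\in\mathbb F^{p\times n}$ with $\|u\|_F\le1$, the event

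$$\mathcal E_u=\big\{\|XX^*-I\|\le\eta,\ \ |\langle X,\mathcal DX\rangle|\le\eta,\ \ \operatorname{Re}\langle u,(1-P_\delta)X\rangle\ge\kappa\big\}$$

satisfies $\prod_i(\det R_i)^{-\nu/2}\,\mathbb Q(\mathcal E_u)\le e^{-cn}$ for large $n$, uniformly in $u$.

*Proof.* Define
$$L(X,A)=\prod_i(\det R_i)^{-\nu/2}\,e^{\nu n\langle X,\mathcal DX\rangle/2},\qquad f(X)=\langle X,(\mathcal D-1)X\rangle.$$
The product of $L$ and the Gaussian density of $X$ is a constant times $e^{\nu nf(X)/2}$.

Let $v=(\mathcal D-1)^{-1}(1-P_\delta)u$, with the inverse taken on the range of $1-P_\delta$. Then $\|v\|_F\le1/\delta$ and $|f(v)|\le1/\delta$. For a small constant $\tau>0$, set

$$\eta=\tau^2,\qquad \rho=1-2\tau/\delta,\qquad X'=\rho(X+\tau v).$$

Implicit constants below depend only on $\delta$, $p$ and the constant in (3).

On $\mathcal E_u$, the matrix $\Delta=I-X'X'^*$ satisfies $0\preceq\Delta\preceq O(\tau)I$. Also $f(X)=-p+O(\tau^2)$, and

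$$f(X')\ge\rho^2\big(f(X)+2\kappa\tau-\tau^2/\delta\big)=f(X)-2p\log\rho+2\kappa\tau+O(\tau^2).$$

For fixed $A$, the map $X\mapsto X'$ is affine with Jacobian $\rho^{\nu np}$, which cancels the term $-2p\log\rho$. Change variables and then integrate over $A$ to get

$$\mathbb E_{\mathbb Q}[L\mathbf 1_{\mathcal E_u}]\le e^{-\nu n\kappa\tau+O(n\tau^2)}\sup_{X':\,0\preceq\Delta\preceq O(\tau)I}\mathbb E_AL(X',A).$$

For deterministic $X'$, the vectors $X'a_i$ are independent Gaussians with covariance $I-\Delta$. Since $T_i\prec I$, the Gaussian integral converges, and

$$\mathbb E_AL(X',A)=\prod_i\big[\det R_i\,\det(I-(I-\Delta)T_i)\big]^{-\nu/2}=\prod_i\det(I+\Delta G_i)^{-\nu/2}.$$

For small $\tau$, the eigenvalues of $\Delta^{1/2}G_i\Delta^{1/2}$ are at least $-1/2$. On that range, $-\log(1+x)\le-x+x^2$. By (3), the last product is at most $e^{o(n)+O(n\tau^2)}$.

Finally, $\prod_i(\det R_i)^{-\nu/2}\le e^{\nu n\tau^2/2}L$ on $\mathcal E_u$. Taking $\tau$ small proves the lemma. $\square$

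### Step 4: conclusion

The unit sphere of $\{u:u\Pi=u\}$ has a $1/2$-net with at most $5^{2pk_n}=e^{o(n)}$ points, which can be chosen measurably in $A$. If $\|((1-P_\delta)X)\Pi\|_F\ge2\kappa$, some point $u$ of the net satisfies $\operatorname{Re}\langle u,(1-P_\delta)X\rangle\ge\kappa$.

By (4), Lemmas 7 and 8, and a union bound, this has probability at most $o(1)+e^{o(n)-cn}$. Since $\|X-W\|_F\to0$ and $\kappa$ is arbitrary, Proposition 4 follows. $\square$

## 5. Proof of Proposition 5

Use coordinates in which $W=(I,0)$ and $a_i=(s_i,b_i)$. The $b_i\in\mathbb F^{n-p}$ are standard Gaussians independent of $\mathcal H$. By passing to subsequences and conditioning on $\mathcal H$, we may assume that:

- the $(s_i,R_i)$ are deterministic;
- their empirical law converges weakly to the law of $(s,R)$;
- $\sum_i|s_i|^4=O(n)$.

For $Y\in\mathbb F^{p\times(n-p)}$, let $J_iY=Yb_i/\sqrt n$. Put
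$$J=(J_i)_{i\le m},\qquad \mathbf T=\operatorname{diag}(T_i),\qquad \mathcal B=J^*\mathbf TJ.$$
Then $\mathcal B$ is a compression of $\mathcal D$, and $\|J\|\le C$ w.h.p.

### The upper edge of $\mathcal B$

We use the following known result.

**Strong convergence of Wishart matrices.** Let $Z_1,\dots,Z_l$ be independent standard Gaussian matrices of sizes $(n-p)\times m_j$, with $m_j/n\to\alpha_j>0$. For fixed Hermitian matrices $t_j$,
$$\lambda_{\max}\Big(\sum_jt_j\otimes Z_jZ_j^*/n\Big)\to\max\operatorname{spec}\sum_jt_j\otimes z_j$$
in probability, where the $z_j$ are freely independent free Poisson variables with rates $\alpha_j$.

This follows from strong asymptotic freeness of GUE [12] or GOE [13] matrices with deterministic matrices, by taking the $Z_j$ to be off-diagonal blocks. The Fock-space argument below is Lehner's [14]. It was adapted to bounded matrix weights in [11].

**Lemma 9.** For $\Gamma\succ0$ and $\eta>0$, there are uniformly bounded $\bar T_i\succeq T_i$ such that, w.h.p.,
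$$\lambda_{\max}(J^*\bar{\mathbf T}J)\le1+\lambda_{\max}(\Gamma-\Phi(\Gamma))+\eta.$$
In particular, taking $\Gamma$ small gives $\lambda_{\max}(\mathcal B)\le1+o_P(1)$.

*Proof.* Let $V=(I+\Gamma)^{-1}$ and let $\epsilon>0$ be small. Choose finitely many disjoint continuity sets for the law of $T_\star$, each of positive mass and diameter at most $\epsilon$, with total mass at least $1-\epsilon$. In each set choose a point $t\preceq I$, and put $\bar T_i=t+\epsilon I$ when $T_i$ lies in that set. Put $\bar T_i=I$ for the remaining $i$.

Add $\lceil\epsilon n\rceil$ independent samples of weight $I$ to this last group. This only increases the operator. We now have groups with weights $t_j\preceq(1+\epsilon)I\prec V^{-1}$ and rates $\alpha_j>0$, and
$$\sum_j\alpha_j\Theta_V(t_j)=\alpha\,\mathbb E\Theta_V(T_\star)+O(\epsilon).$$

Realize $z_j=(\ell_j+\sqrt{\alpha_j})(\ell_j+\sqrt{\alpha_j})^*$, where the $\ell_j$ are creation operators on the full Fock space. They satisfy $\sum_j\ell_j\ell_j^*\le1$. Completing the square gives
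$$\langle u+v,t_j(u+v)\rangle\le\langle u,V^{-1}u\rangle+\langle v,\Theta_V(t_j)v\rangle.$$
Apply this with $u=\ell_j^*x$ and $v=\sqrt{\alpha_j}\,x$, and sum over $j$:
$$\sum_jt_j\otimes z_j\preceq\Big(V^{-1}+\sum_j\alpha_j\Theta_V(t_j)\Big)\otimes1.$$
By (2), the matrix in parentheses is $I+\Gamma-\Phi(\Gamma)+O(\epsilon)$. $\square$

### The resolvent

Fix $H\succ0$, and let $\Lambda=I+H$ act by left multiplication. Define
$$\mathcal G=(\Lambda-\mathcal B)^{-1},\qquad\mathcal K=\mathbf T+\mathbf TJ\mathcal GJ^*\mathbf T.$$
Write $\mathcal K_{ij}$ for the $p\times p$ blocks of $\mathcal K$.

**Lemma 10.** W.h.p., the norms of $\mathcal G$, $\mathcal GJ^*\mathbf T$ and $\mathcal K$ are bounded by a constant. Moreover, for every $\eta>0$,
$$\max_i\mathbb P\big(\|\mathcal K_{ii}-\Theta_{V_H}(T_i)\|>\eta\big)\to0.$$

*Proof.* Let $\epsilon=\lambda_{\min}(H)$. By Lemma 9, w.h.p. $0\prec\mathcal G\preceq2/\epsilon$.

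*Bounds.* For a unit vector $h\in(\mathbb F^p)^m$, the function
$$g(Y)=\langle h+JY,\mathbf T(h+JY)\rangle-\langle Y,\Lambda Y\rangle$$
has maximizer $\mathcal GJ^*\mathbf Th$ and maximum $\langle h,\mathcal Kh\rangle$. Replacing $\mathbf T$ by $\bar{\mathbf T}$ gives
$$g(Y)\le C+C\|Y\|_F-\tfrac\epsilon2\|Y\|_F^2.$$

By tightness, there is a constant $M$ such that at most $n/4$ indices have $\|T_i\|>M$. The matrix with the corresponding columns $b_i/\sqrt n$ has least singular value at least $1/4$ w.h.p. So some $Y$ with $\|Y\|_F\le4$ makes $h+JY$ vanish on those indices. Hence $\max g\ge-C$. These estimates hold for all unit $h$ simultaneously, and they bound both the maximizer and the maximum.

*An approximate equation.* Let $\mathcal G^{(i)}$ be the resolvent with $T_i$ replaced by $0$. Lemma 9 applies to this modified array along any sequence $i=i_n$. So $\|\mathcal G^{(i)}\|\le2/\epsilon$ with probability tending to one, uniformly in $i$. Put
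$$U_i=J_i\mathcal GJ_i^*,\qquad V_i=J_i\mathcal G^{(i)}J_i^*,\qquad\bar V=n^{-1}\operatorname{Tr}_2\mathcal G,$$
where $\operatorname{Tr}_2$ is the partial trace over $\mathbb F^{n-p}$.

The vector $b_i$ is independent of $\mathcal G^{(i)}$, and $\mathcal G-\mathcal G^{(i)}$ has rank at most $p$. Concentration of Gaussian quadratic forms therefore gives $V_i=\bar V+o_P(1)$, uniformly in $i$. The resolvent identity reads $U_i=V_i+U_iT_iV_i$. Since $\mathcal K_{ii}=T_i+T_iU_iT_i$, it yields

$$T_iU_i=\mathcal K_{ii}V_i,\qquad\mathcal K_{ii}(I-V_iT_i)=T_i.\tag{6}$$

The partial trace of $(\Lambda-\mathcal B)\mathcal G=1$ is
$$\Lambda\bar V-\frac1n\sum_iT_iU_i=(1-p/n)I.$$
All the $T_iU_i$ and $\mathcal K_{ii}$ are bounded on a single event of probability $1-o(1)$. We may therefore average the errors to obtain

$$\Big(\Lambda-\frac1n\sum_i\mathcal K_{ii}\Big)\bar V=I+o_P(1).\tag{7}$$

In particular, $\bar V\succeq cI$ w.h.p. for some $c>0$.

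*Identification of the solution.* Fix $\theta\in((1+\epsilon)^{-1},1)$. On the event $\|\bar V\|\le\theta$, equations (6) and (7), with the regularity of $\Theta$, give
$$\bar V^{-1}=I+H-\alpha\,\mathbb E\Theta_{\bar V}(T_\star)+o_P(1),$$
where the expectation is over $T_\star$ only. By (2) and Lemma 6, the only exact solution with $0\prec V\prec I$ is $V_H$. Compactness gives a dichotomy: w.h.p., either $\|\bar V\|>\theta$, or $\bar V$ is arbitrarily close to $V_H$. Note that $\|V_H\|\le(1+\epsilon)^{-1}<\theta$.

The same dichotomy holds with $H+tI$ in place of $H$, for each $t\ge0$. W.h.p., $\bar V$ is $4/\epsilon^2$-Lipschitz in $t$ and has norm at most $1/t$. Start from a large $t$ and descend to $0$ along a sufficiently fine finite grid. The first alternative is excluded at each step. Thus $\bar V\to V_H$, and (6) completes the proof. $\square$

### Approximate eigenvectors

Define
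$$h_i=Q_Hs_i/\sqrt n,\qquad Y=\mathcal GJ^*\mathbf Th,\qquad X_H=(Q_H,Y)\in\mathbb F^{p\times n}.$$
Then $\mathbf T(h+JY)=\mathcal Kh$ and $J^*\mathcal Kh=\Lambda Y$. Consequently,

$$(\Lambda-\mathcal D)X_H=\Big(\Lambda Q_H-\frac1n\sum_{i,j}\mathcal K_{ij}Q_Hs_js_i^*\Big)W.$$

Multiplying the $b_i$ by independent random signs preserves their law and $\|\mathcal K\|$. It multiplies $\mathcal K_{ij}$ by the product of the two signs. Averaged over the signs, the squared Frobenius norm of the off-diagonal sum is at most
$$2pn^{-2}\|\mathcal K\|^2\sum_i|s_i|^4=o_P(1).$$

By Lemma 10 and (2), the diagonal sum tends to
$$\alpha\,\mathbb E[\Theta_{V_H}(T_\star)Q_HR]=\Phi(\Gamma_H)(I-Q_H)=(\Gamma_H-H)V_H=\Lambda Q_H-H.$$
We have shown that

$$(I+H-\mathcal D)X_H=HW+o_P(1),\qquad X_HW^*=Q_H.\tag{8}$$

Since $\mathcal D$ is self-adjoint, (8) implies, for $H,H'\succ0$,

$$\langle X_H,(H'-H)X_{H'}\rangle=\operatorname{tr}(H'Q_H)-\operatorname{tr}(HQ_{H'})+o_P(1).\tag{9}$$

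Take $H'=H+tuu^*$, with $u$ a unit vector and $t>0$. Since $Q_{H'}\succeq Q_H$, equation (9) gives
$$\operatorname{Re}u^*X_{H'}X_H^*u\le u^*Q_Hu+o_P(1).$$
The resolvent identity and Lemma 10 give, w.h.p.,
$$\|X_{H'}-X_H\|_F\le C(t+\|Q_{H'}-Q_H\|),$$
with $C$ independent of $t$. Let $t\downarrow0$ using Lemma 6, and then let $u$ range over a finite net. We obtain

$$X_HX_H^*\preceq Q_H+o_P(1)I.\tag{10}$$

### The component at the eigenvalue 1

Write $X_\varepsilon$ for $X_{\varepsilon I}$. In this paragraph all relations hold up to $o_P(1)$. By (8) and (10),
$$\|X_\varepsilon\|_F^2\le\operatorname{tr}Q_{\varepsilon I},\qquad\|W-X_\varepsilon\|_F^2\le p,\qquad(1-\mathcal D)X_\varepsilon=\varepsilon(W-X_\varepsilon).$$
Choose $\varepsilon=\delta^2$ and $\varepsilon'=\sqrt\delta$. Then
$$\|(1-P_\delta)X_\varepsilon\|_F\le\sqrt p\,\delta,\qquad\|P_\delta(W-X_{\varepsilon'})\|_F\le\sqrt{p\delta}.$$
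By (9),
$$\langle X_\varepsilon,X_{\varepsilon'}\rangle=\frac{\varepsilon'\operatorname{tr}Q_{\varepsilon I}-\varepsilon\operatorname{tr}Q_{\varepsilon'I}}{\varepsilon'-\varepsilon},$$
which tends to $\operatorname{tr}Q_\star$ as $\delta\to0$. So $\|X_\varepsilon-X_{\varepsilon'}\|_F$, and hence $\|\widehat W_\delta-X_\varepsilon\|_F$, is bounded by a deterministic function of $\delta$ that tends to zero.

It follows from (8) and (10) that, up to errors vanishing with $\delta$,
$$\widehat W_\delta W^*=Q_\star,\qquad\widehat W_\delta\widehat W_\delta^*\preceq Q_\star.$$
The two left sides have the same trace, because $P_\delta$ is an orthogonal projection. So the inequality is also an equality up to such errors. This proves Proposition 5. $\square$

## 6. Proofs of the main results

**Theorem 1(a).** By Propositions 4 and 5, for any $\eta>0$ and small $\delta$,
$$W\Pi W^*=\widehat W_\delta\Pi\widehat W_\delta^*+o_P(1)\preceq Q_\star+(\eta+o_P(1))I.\qquad\square$$

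**Theorem 2.** We prove the bound for any admissible $R_i$ that preserve $\mathcal L$.

Apply Lemma 9 to the restrictions to $\mathcal L$, with $\Gamma=\Gamma_\star/2$. By Lemma 6(3), there is $c>0$ such that the restricted $\mathcal B$ has all eigenvalues below $1-c$ w.h.p. It is a compression of the restricted $\mathcal D$ of codimension $rp$. By interlacing, the restricted $\mathcal D$ has at most $rp$ eigenvalues above $1-c$.

Let $P_{\mathcal L}$ project onto $\mathcal L$, and put $Z=P_{\mathcal L}\widehat W_\delta$ with $\delta<c$. Then $Z$ is a combination of the top $rp$ eigenvectors, so $Z\Pi_0=Z$. Expanding $(W-Z)\Pi_0(W-Z)^*\succeq0$ and applying Proposition 5 gives, w.h.p.,
$$W\Pi_0W^*\succeq WZ^*+ZW^*-ZZ^*\succeq Q_\star-3\eta I.$$

If $p=1$, then $\widehat W_\delta\ne0$ and at most one eigenvalue exceeds $1-c$. That eigenvalue must lie in $[1-\delta,1+\delta]$. The squared correlation of its eigenvector is $\|\widehat W_\delta\|_F^2$, which is within $\eta$ of $\rho_{\rm opt}$. $\square$

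**Theorem 1(b).** If $r=0$, take $\Pi=0$. Otherwise, set aside $m_0=\lceil\sqrt n\rceil$ samples as singleton slices.

On the remaining samples, build $\Pi_0$ as in Theorem 2 from $R_i=R^{(n)}(y_i)$. Here $R^{(n)}$ takes at most $\sqrt n$ values, all positive definite and preserving $\mathcal L$, and $R^{(n)}\to R$ in probability. This $\Pi_0$ is a second-order estimator of rank at most $p^3$. The two bounds just proved give $ZZ^*\to Q_\star$ for $Z=W\Pi_0$. It remains to reduce the rank to $r$.

By Lemma 6(3), there are finitely many sets of labels $B_j$ such that the matrices $M_j=\mathbb E[G\mathbf 1_{y\in B_j}]$ have no nonzero common null vector in $\mathcal L$. From the samples set aside, form
$$N_j=\frac1{m_0}\sum_i\mathbf 1_{y_i\in B_j}\,\Pi_0(a_ia_i^*-I)\Pi_0.$$
Given $(W,\Pi_0)$, this has mean $Z^*M_jZ$ and variance $O(1/m_0)$. Therefore
$$\sum_jN_j^2=Z^*MZ+o_P(1),\qquad M=\sum_jM_jQ_\star M_j.$$

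The matrix $M$ is positive definite on $\mathcal L$ and zero on $\mathcal L^\perp$. So w.h.p. $Z^*MZ$ has range $Z^*\mathcal L$ and exactly $r$ nonzero eigenvalues, all bounded away from zero.

Let $\Pi$ project onto the top $r$ eigenvectors of $\sum_jN_j^2$. By the Davis–Kahan theorem, $\Pi$ is within $o_P(1)$ of the projection onto $Z^*\mathcal L$. Since $(I-P_{\mathcal L})Z\to0$, we get $W\Pi=Z+o_P(1)$. Hence $W\Pi W^*\to Q_\star$. $\square$

**Theorem 1(c).** If $\Gamma_\star\ne0$, then on $\mathcal L$,
$$\Gamma_\star/2\prec\Phi(\Gamma_\star/2)\preceq\alpha\mathcal A(\Gamma_\star/2).$$
Pairing with $\Gamma_\star$ gives $\alpha\|\mathcal A\|>1$.

Conversely, suppose $\alpha\|\mathcal A\|>1$. The map $\mathcal A$ is self-adjoint and preserves the positive semidefinite cone. By Perron–Frobenius, $\mathcal A(M)=\|\mathcal A\|M$ for some nonzero $M\succeq0$. As in Lemma 6(3), $\ker M$ is invariant under $G$, so $\Phi(tM)$ vanishes on it. Also $\Phi(tM)/t\to\alpha\|\mathcal A\|M$ as $t\downarrow0$. Thus $tM\preceq\Phi(tM)$ for small $t$, and $\Gamma_\star\succeq tM$. $\square$

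**Corollary 3.** Fix a small $c>0$. In the first case, make each sample with $\|T(y_i)\|>n^c$ a singleton slice. The logarithmic moment implies that their expected number is $o(n/\log n)$.

In both cases, round all other preprocessing values to a grid of mesh $n^{-2c}$ and group the samples by rounded value. For small $c$ this creates at most $\sqrt n$ further slices. The rounded operator $\mathcal M'$ is a function of the labels and the $\Sigma_k$, and $\|\mathcal M-\mathcal M'\|\le n^{-c}$ w.h.p.

Let $\lambda'$ be the $j_n$-th eigenvalue of $\mathcal M'$. Then $\|(\mathcal M'-\lambda')X\|_F\le2n^{-c}$. So $X$ lies within $2n^{-c/2}$ of the spectral subspace of $\mathcal M'$ for $[\lambda'-n^{-c/2},\lambda'+n^{-c/2}]$. By Weyl's inequality and the hypothesis, this subspace has dimension $o_P(n)$.

Let $\Pi$ project onto the sum of the row spaces of its elements. The slice count and the rank obey suitable deterministic bounds $K_n$ and $k_n$ w.h.p.; output $0$ when they do not. This is a second-order estimator, and $X=X\Pi+o_P(1)$. Hence
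$$WX^*XW^*\preceq\|X\|^2\,W\Pi W^*+o_P(1)I,$$
and Theorem 1(a) applies. For several eigenvectors, take the sum of the corresponding subspaces. $\square$
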